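# One barrier suffices: a short proof of the Hamel–Rossi spreading theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Rossi determined the spreading speeds, the spreading set and the asymptotic level sets of solutions of $u_t=\Delta u+f(u)$ with general unbounded initial support. Their only hypothesis on the $C^1$ reaction $f$ is that it has a travelling front with positive speed. We give a short, self-contained proof of their four main theorems under the same hypotheses. It rests on one explicit barrier,
$$\Phi\Big(r-bt-\sqrt{k^2+|x|^2}\Big),$$
where $\Phi$ is a wave profile on a half-line. Applied to $u$, the barrier gives the sharp upper bound. Applied to $1-u$, it gives both invasion and the sharp lower bound. No earlier result on fronts, invasion or spreading is used.

## 1. Introduction

### 1.1 The theorem

A *reaction* is a function $f\in C^1([0,1])$ with $f(0)=f(1)=0$. We consider
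$$u_t=\Delta u+f(u),\qquad t>0,\ x\in\mathbb R^N,\ N\ge1, \tag{1}$$
with measurable initial data $0\le u_0\le1$. A solution *invades* if $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$. A *front* of speed $c$ is a solution $\varphi:\mathbb R\to(0,1)$ of
$$\varphi''+c\varphi'+f(\varphi)=0,\qquad \varphi(-\infty)=1,\quad\varphi(+\infty)=0 .$$
The only assumption on the reaction is the following.

**(H)** There is a front with positive speed.

Write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and $d_H$ for the Hausdorff distance. Set $E_\lambda(t)=\{x:u(t,x)>\lambda\}$. For $U\subset\mathbb R^N$ and $\rho>0$ define
$$U_\rho=\{x\in U:\operatorname{dist}(x,\partial U)\ge\rho\},$$
$$\mathcal B(U)=\Big\{\xi\in\mathbb S^{N-1}:\liminf_{\tau\to\infty}\frac{\operatorname{dist}(\tau\xi,U)}\tau>0\Big\},\qquad 
\mathcal U(U)=\Big\{\xi\in\mathbb S^{N-1}:\lim_{\tau\to\infty}\frac{\operatorname{dist}(\tau\xi,U)}\tau=0\Big\}.$$

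In the next statement all limits are taken as $t\to\infty$. Part (a) contains Proposition 1.3 of [HR], and parts (b)–(e) are Theorems 2.1–2.4 of [HR].

**Theorem 1** (Hamel–Rossi). *Assume* (H).

**(a)** *There is a least front speed $c^*$, and $c^*>0$. There are $\theta\in(0,1)$ and $\rho_0>0$ such that $u$ invades whenever $u_0\ge\theta\mathbf 1_{B_{\rho_0}(x_0)}$ for some $x_0$. If $u$ invades, then $\min_{|x|\le ct}u(t,x)\to1$ for $0<c<c^*$. If $u_0$ has compact support, then $\sup_{|x|\ge ct}u(t,x)\to0$ for $c>c^*$.*

*Now let $\rho>0$ be any radius such that the solution with datum $\mathbf 1_{B_\rho}$ invades. Let $u_0=\mathbf 1_U$, where $U$ is measurable and $U_\rho\neq\emptyset$. In* (b)–(d) *assume that*
$$\mathcal B(U)\cup\mathcal U(U_\rho)=\mathbb S^{N-1}, \tag{2}$$
*and put*
$$w(e)=\sup_{\xi\in\mathcal U(U),\ \xi\cdot e\ge0}\frac{c^*}{\sqrt{1-(\xi\cdot e)^2}},\qquad \mathcal W=\{re: e\in\mathbb S^{N-1},\ 0\le r<w(e)\}.$$
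*Here $c^*/0=+\infty$, and $w(e)=c^*$ if there is no admissible $\xi$.*

**(b)** *For every $e\in\mathbb S^{N-1}$,*
$$\min_{0\le s\le c}u(t,ste)\to1\quad\text{if }0\le c<w(e),\qquad \sup_{s\ge c}u(t,ste)\to0\quad\text{if }c>w(e).$$

**(c)** *We have $\mathcal W=K+B_{c^*}$, where $K=\{0\}\cup\{\tau\xi:\tau>0,\ \xi\in\mathcal U(U)\}$. Moreover $u(t,tx)\to1$ uniformly on compact subsets of $\mathcal W$, and $u(t,tx)\to0$ uniformly on compact subsets of $\mathbb R^N\setminus\overline{\mathcal W}$.*

**(d)** *For all $L>0$ and $\lambda\in(0,1)$,*
$$d_H\big(\overline{B_L}\cap t^{-1}E_\lambda(t),\ \overline{B_L}\cap\mathcal W\big)\to0 .$$

**(e)** *Assume $d_H(U,U_\rho)<\infty$ instead of* (2). *Then for all $\lambda\in(0,1)$,*
$$d_H\big(E_\lambda(t),\,U+B_{c^*t}\big)=o(t).$$

### 1.2 Earlier work

Spreading at speed $c^*$ from compactly supported data is due to Aronson and Weinberger [AW], under more specific assumptions on $f$. Rossi [R1, R2] gave a unified argument for compactly supported data in periodic media, for reactions that are nonincreasing near $1$.

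Theorem 1 is due to Hamel and Rossi [HR]. Guo, Hamel and Rossi [GHR] recently proved periodic analogues for KPP, ignition and weakly bistable reactions. They build on known results for compactly supported data, and use polyhedral approximations, retracting solutions and Liouville-type properties. Their three classes do not exhaust (H): for example, they omit $f(s)=s^2(1-s)$. Guo, Li and Liu [GLL] treat nonlocal KPP equations. To my knowledge, the proof in [HR] is the only previous proof of Theorem 1 in full generality.

### 1.3 What is new

The contribution is the proof. Its main ingredient is Lemma 2, a radial comparison lemma valid for every reaction and for speeds of either sign. Because of this generality it applies to both $u$ and $1-u$, and it replaces three separate arguments. The ODE and geometric steps are also shorter.

| Step | In [HR] | Here |
|---|---|---|
| Upper bound | An exponentially tilted profile, added to its reflection, glued to a second profile and flattened on a ball (Prop. 4.2) | Lemma 2 for $u$ |
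| Invasion | Sign conditions on $f$ (Lemma 3.4), then a cited criterion of Du and Poláčik [DP] | Lemma 2 for $1-u$ |
| Lower bound | Profiles on finite intervals, then the proof of [AW, Thm. 5.3] | The same application of Lemma 2 |
| Profiles for $c\ne c^*$ | Identification of $c^*$ with the critical speed of [AW], shooting, and tail estimates (Prop. 3.6) | One scalar initial value problem (Lemma 4) |
| Geometry | Cone estimates and coverings (Lemmas 4.3–4.4, §5) | One limit of distance functions |

Several ingredients are borrowed. The phase-plane reduction is classical [AW, FM], and its integral form is developed in [GK]. Profiles on half-lines occur in [AW] and, under the name semi-waves, in [DL]. Composing a profile with a smoothed distance is a standard device. For bistable reactions, expanding and retracting barriers of this kind appear in [Ha], where the stability of $0$ and $1$ absorbs the errors. The plan of bounding $u$ above by retracting balls and below by expanding balls is that of [HR].

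We use only the following standard facts:

- Peano's existence theorem, and uniqueness for Lipschitz ODEs.
- The Cauchy problem for (1) has a unique solution with values in $[0,1]$. It is classical for $t>0$, depends monotonically on $u_0$, and is continuous up to $t=0$ when $u_0$ is continuous.

## 2. The barrier

Let $g$ be any reaction and let $c\in\mathbb R$. A *semi-wave for $(g,c)$* is a function $\Phi\in C^2([0,\infty))$ such that
$$\Phi''+c\Phi'+g(\Phi)=0\ \text{ and }\ \Phi'<0\ \text{ on }[0,\infty),\qquad\Phi(0)=1,\quad\Phi(+\infty)=0 .$$
We always extend $\Phi$ by $1$ on $(-\infty,0)$.

**Lemma 2.** *Let $\Phi$ be a semi-wave for $(g,c)$, and let $b>c$. There is $R>0$ with the following property. If $r\ge R$ and $v$ solves $v_t=\Delta v+g(v)$ with $0\le v_0(x)\le\Phi(r-|x|)$, then*
$$v(t,x)\le\Phi(r-R-bt-|x|)\qquad\text{for all }t>0,\ x\in\mathbb R^N .$$

*Proof.* **Step 1: the tail of $\Phi$ is almost convex.** Choose $0<\varepsilon\le(b-c)/2$ such that $g'(0)+\varepsilon(c+\varepsilon)\ne0$. Put $\chi=\Phi''-\varepsilon\Phi'$. Differentiating the equation for $\Phi$ gives
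$$\chi'+(c+\varepsilon)\chi=\big(g'(\Phi)+\varepsilon(c+\varepsilon)\big)\,|\Phi'| .$$
Hence $e^{(c+\varepsilon)z}\chi(z)$ is strictly monotone for large $z$, so $\chi$ eventually has a fixed sign. This sign is positive. Otherwise $\Phi''<\varepsilon\Phi'<0$ for large $z$, and $\Phi$ would tend to $-\infty$.

Also, $\Phi''/|\Phi'|$ is continuous on $[0,\infty)$. So there are $Z>0$ and $M\ge\varepsilon$ with
$$\Phi''\ge-\varepsilon|\Phi'|\ \text{ on }[Z,\infty),\qquad \Phi''\ge-M|\Phi'|\ \text{ on }[0,Z]. \tag{3}$$

**Step 2: the supersolution.** Set
$$k=N/\varepsilon,\qquad R=Z+k\sqrt{M/\varepsilon},\qquad h(x)=\sqrt{k^2+|x|^2}.$$
Then
$$\Delta h\le N/h\le\varepsilon,\qquad 1-|\nabla h|^2=k^2/h^2,\qquad |x|\le h\le|x|+R .$$

Fix $T>0$. If $r-bT<R$, the claimed bound at time $T$ is just $v\le1$. So we may assume $r-bT\ge R$. Since $r\geq R$, we then have $r-bt\ge R$ for all $t\in[0,T]$. Put
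$$z=r-bt-h(x),\qquad V(t,x)=\Phi(z).$$
On the bounded set $Q=\{(t,x):0<t\le T,\ z>0\}$, the equation for $\Phi$ gives
$$V_t-\Delta V-g(V)=(b-c-\Delta h)\,|\Phi'(z)|+\frac{k^2}{h^2}\,\Phi''(z)\ \ge\ \varepsilon|\Phi'(z)|+\frac{k^2}{h^2}\,\Phi''(z).$$
The right side is nonnegative by (3). Indeed, if $z\ge Z$ we use $k^2/h^2\le1$. If $z<Z$, then $h>R-Z$, so $k^2/h^2\le\varepsilon/M$.

**Step 3: comparison.** We have $v_0\le V(0,\cdot)$. By monotonicity we may assume $v_0=V(0,\cdot)$, so that $v$ is continuous up to $t=0$. Where $z\le0$ we have $V=1\ge v$.

Suppose $v>V$ somewhere in $[0,T]\times\mathbb R^N$, and take $\mu>\max|g'|$. Then $e^{-\mu t}(v-V)$ attains a positive maximum at a point of $Q$. At that point
$$\mu(v-V)\le(\partial_t-\Delta)(v-V)\le g(v)-g(V)<\mu(v-V),$$
which is absurd. Hence $v(T,x)\le V(T,x)\le\Phi(r-R-bT-|x|)$. ∎

## 3. The minimal speed and the semi-waves

From now on we assume (H). Let $F(s)=\int_0^sf$. An *arc* of speed $c$ for $f$ is a function $p\in C([0,1])\cap C^1((0,1))$ such that
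$$p>0\quad\text{and}\quad(p^2/2)'=cp-f\qquad\text{on }(0,1). \tag{4}$$

Given an arc, solve $\Phi'=-p(\Phi)$ with $\Phi(0)=1/2$, on the maximal interval where $0<\Phi<1$. Then $\Phi$ decreases from $1$ to $0$, and $\Phi''+c\Phi'+f(\Phi)=0$.

Consider an endpoint $s\in\{0,1\}$. If $p(s)>0$, then $\Phi$ reaches $s$ in finite time, with nonzero slope. If $p(s)=0$, it takes infinite time, by uniqueness, because $(\Phi,\Phi')$ tends to the equilibrium $(s,0)$. Therefore:

- an arc with $p(0)=p(1)=0$ gives a front of speed $c$;
- an arc with $p(0)=0<p(1)$ gives, after a translation, a semi-wave for $(f,c)$.

**Lemma 3.** *There is a least front speed $c^*$. It is positive, and there is an arc $p_*$ of speed $c^*$ with $p_*(0)=p_*(1)=0$.*

*Proof.* Let $\varphi$ be any front, with speed $c$. The energy $J=\varphi'^2/2+F(\varphi)$ satisfies $J'=-c\varphi'^2$, so it is monotone. Thus $|\varphi'|$ has limits in $[0,\infty]$ at $\pm\infty$, and they vanish because $\varphi$ is bounded. Hence $c\int_{\mathbb R}\varphi'^2=F(1)$. By (H) we get $F(1)>0$, so every front has positive speed.

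By uniqueness, $\varphi'$ and $\varphi''$ never vanish together. So any critical point is a strict local extremum. After a strict local minimum at $z_0$, the function $\varphi$ would return to the value $\varphi(z_0)$ at some $z_1>z_0$. This would give $J(z_1)\ge J(z_0)$, contradicting $J'=-c\varphi'^2$. A strict local maximum would be preceded by a local minimum, since $\varphi(-\infty)=1$. Hence $\varphi'<0$, and $p=-\varphi'\circ\varphi^{-1}$ is an arc vanishing at both ends.

Let $c^*$ be the infimum of the front speeds. Take a nonincreasing sequence of front speeds $c_n\to c^*$, with corresponding arcs $p_n$. Then $p_n\le p_{n+1}$. Indeed, on a component of $\{p_n>p_{n+1}\}$, the function $p_n^2-p_{n+1}^2$ would be strictly increasing by (4), yet vanish at both ends. Integrating (4), and using $c_n\int_0^1p_n=F(1)$, we get
$$\tfrac12p_n(s)^2=c_n\int_0^sp_n-F(s)\le F(1)-F(s).$$
So $p_n$ increases to a bounded function $p_*$, which is positive on $(0,1)$ and zero at both ends. By monotone convergence,
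$$\tfrac12p_*(s)^2=c^*\int_0^sp_*-F(s).$$
Hence $p_*$ is continuous, and it is an arc of speed $c^*$. Thus $c^*$ is a front speed, and in particular $c^*>0$. ∎

Let $\tilde f(s)=-f(1-s)$. This is a reaction, and $v=1-u$ solves $v_t=\Delta v+\tilde f(v)$.

**Lemma 4.** *If $c>c^*$, there is a semi-wave for $(f,c)$. If $0<c<c^*$, there is a semi-wave for $(\tilde f,-c)$.*

*Proof.* Let $q\in C^1([0,1])$ solve
$$q'=c\sqrt{p_*^2+2\max(q,0)}-c^*p_*,\qquad\begin{cases}q(0)=0&\text{if }c>c^*,\\ q(1)=0&\text{if }c<c^*.\end{cases}$$
A solution exists on all of $[0,1]$ by Peano's theorem, since the right side is continuous and grows at most linearly in $q$.

Wherever $q<0$ we have $q'=(c-c^*)p_*$, so there $q$ increases as we move away from the initial point. Hence $q\ge0$ everywhere. Put $p=\sqrt{p_*^2+2q}\ge p_*$. Then
$$(p^2/2)'=(c^*p_*-f)+(cp-c^*p_*)=cp-f,$$
so $p$ is an arc of speed $c$.

If $c>c^*$, then $q'>0$ on $(0,1)$. So $p(0)=0<p(1)$, which gives the first semi-wave.

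If $c<c^*$, then $p(1)=0$. Also $p(0)>0$, because there is no front of speed $c$. So $s\mapsto p(1-s)$ is an arc of speed $-c$ for $\tilde f$ that vanishes at $0$ and not at $1$. This gives the second semi-wave. ∎

## 4. The two bounds, and proof of (a)

Lemma 3 proves the first assertion of (a).

**Upper bound.** Suppose $u_0$ vanishes outside a nonempty set $U$. Let $c^*<c<b$. Take a semi-wave $\Phi$ for $(f,c)$, and let $R$ be given by Lemma 2.

Fix $x$ and put $r=\operatorname{dist}(x,U)$. Then $u_0(x+y)\le\Phi(r-|y|)$ for all $y$: the left side is $0$ when $|y|<r$, and the right side is $1$ otherwise. If $r\geq R$, Lemma 2 gives
$$u(t,x)\le\Phi\big(\operatorname{dist}(x,U)-R-bt\big).$$
This also holds when $r<R$, since the right side is then $1$. As $b>c^*$ is arbitrary,
$$u(t,x)\to0\ \text{ uniformly on }\{x:\operatorname{dist}(x,U)\ge at\},\qquad\text{for every }a>c^*. \tag{5}$$
For bounded $U$, this yields the last assertion of (a).

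**Lower bound.** Let $0<b<c<c^*$, and take a semi-wave $\Psi$ for $(\tilde f,-c)$. Let $R'$ be the constant of Lemma 2 for $\Psi$ and the speeds $-c<-b$. Put $\theta=1-\Psi(R')\in(0,1)$.

If $u(t_0,\cdot)\ge\theta\mathbf 1_{B_{R'}}$ for some $t_0\geq0$, then $1-u(t_0,x)\le\Psi(R'-|x|)$ for all $x$. Applying Lemma 2 to $1-u(t_0+\cdot,\cdot)$ with $r=R'$, we obtain
$$u(t_0,\cdot)\ge\theta\mathbf 1_{B_{R'}}\quad\Longrightarrow\quad u(t_0+t,x)\ge1-\Psi(bt-|x|)\quad\text{for all }t>0,\ x\in\mathbb R^N. \tag{6}$$

For one fixed choice of $b$ and $c$, take $t_0=0$ and translate in space. This proves the invasion statement in (a), with $\rho_0=R'$.

Next, for any choice of $b$ and $c$, an invading solution satisfies the premise of (6) at some time $t_0$. Since $b<c^*$ is arbitrary, it follows that $\min_{|x|\le at}u(t,x)\to1$ for every $0<a<c^*$. This completes the proof of (a). ∎

Now let $\rho$, $U$ and $u$ be as in the second half of Theorem 1. Let $\underline u$ be the invading solution with datum $\mathbf 1_{B_\rho}$. For $x_0\in U_\rho$ we have $B_\rho(x_0)\subset U$, so $u(t,x)\ge\underline u(t,x-x_0)$. Applying (a) to $\underline u$ gives
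$$u(t,x)\to1\ \text{ uniformly on }\{x:\operatorname{dist}(x,U_\rho)<at\},\qquad\text{for every }0<a<c^*. \tag{7}$$

## 5. Proof of (b)–(e)

The only properties of $u$ used from here on are (5) and (7).

**Proof of (e).** We have $\operatorname{dist}(x,U_\rho)\le\operatorname{dist}(x,U)+d_H(U,U_\rho)$. So for $0<\varepsilon<c^*$ and large $t$, (5) and (7) give
$$U+B_{(c^*-\varepsilon)t}\subset E_\lambda(t)\subset U+B_{(c^*+\varepsilon)t}.$$
Thus $d_H(E_\lambda(t),U+B_{c^*t})\le\varepsilon t$ for large $t$. ∎

For the remaining parts assume (2), and let $d(x)=\operatorname{dist}(x,K)$. This function is continuous and positively homogeneous of degree one.

For unit vectors $e$ and $\xi$, the distance from $e$ to the ray $[0,\infty)\xi$ equals $\sqrt{1-(\xi\cdot e)^2}$ if $\xi\cdot e\ge0$, and equals $1$ otherwise. Hence
$$w(e)=\frac{c^*}{d(e)},\qquad\mathcal W=\{d<c^*\}=K+B_{c^*},\qquad\overline{\mathcal W}=\{d\le c^*\}. \tag{8}$$

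**Lemma 5.** *As $t\to\infty$, both $t^{-1}\operatorname{dist}(tx,U)$ and $t^{-1}\operatorname{dist}(tx,U_\rho)$ converge to $d(x)$, locally uniformly in $x$.*

*Proof.* These functions are $1$-Lipschitz in $x$, so pointwise convergence suffices. We always have
$$\mathcal U(U_\rho)\subset\mathcal U(U)\subset\mathbb S^{N-1}\setminus\mathcal B(U),$$
and by (2) the three sets are equal. So $t^{-1}\operatorname{dist}(ty,U_\rho)\to0$ for every $y\in K$; for $y=0$ this uses $U_\rho\neq\emptyset$. The triangle inequality gives
$$\limsup_{t\to\infty}t^{-1}\operatorname{dist}(tx,U_\rho)\le d(x).$$

Conversely, let $\ell=\liminf_{t\to\infty}t^{-1}\operatorname{dist}(tx,U)$, which is finite. Choose $t_n\to\infty$ and $y_n\in t_n^{-1}U$ with $|x-y_n|\to\ell$. Along a subsequence $y_n\to y$, and then $t_n^{-1}\operatorname{dist}(t_ny,U)\to0$. So either $y=0$ or $y/|y|\notin\mathcal B(U)$. In both cases $y\in K$, whence $\ell=|x-y|\ge d(x)$.

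Since $U_\rho\subset U$, the two inequalities prove the lemma. ∎

**Proof of (c).** The formula for $\mathcal W$ is in (8). On a compact subset of $\mathcal W$ we have $\max d<c^*$, so Lemma 5 and (7) give uniform convergence to $1$. On a compact subset of $\mathbb R^N\setminus\overline{\mathcal W}$ we have $\min d>c^*$, so Lemma 5 and (5) give uniform convergence to $0$. ∎

**Proof of (b).** The first limit is (c) applied to the segment from $0$ to $ce$.

If $c>w(e)$, then by (8) we can choose $\delta<d(e)$ with $c\delta>c^*$. By Lemma 5, for large $t$ and all $s\ge c$,
$$\operatorname{dist}(ste,U)\ge\delta st\ge c\delta t .$$
The second limit now follows from (5). ∎

**Proof of (d).** Let $A=\overline{B_L}\cap\mathcal W$ and $A_t=\overline{B_L}\cap t^{-1}E_\lambda(t)$. Fix $\sigma\in(0,1)$, and apply (c) to the compact sets
$$\overline{B_L}\cap\{d\le\sigma c^*\}\qquad\text{and}\qquad\overline{B_L}\cap\{d\ge c^*/\sigma\}.$$
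For large $t$ this gives $\sigma A\subset A_t$ and $\sigma A_t\subset A$. Hence $d_H(A_t,A)\le(1-\sigma)L$ for large $t$. Letting $\sigma\uparrow1$ proves (d) and completes the proof of Theorem 1. ∎

**Remark.** Two extensions noted in [HR] follow in the same way.

1. In (d), the ball can be replaced by any compact set $C$ with $\overline{C\cap\mathcal W}=C\cap\overline{\mathcal W}$. By (c), the set $C\cap t^{-1}E_\lambda(t)$ eventually lies between $C\cap\{d\le\sigma c^*\}$ and $C\cap\{d\le c^*/\sigma\}$. As $\sigma\uparrow1$, these monotone families of compact sets converge in Hausdorff distance to $\overline{C\cap\mathcal W}$ and $C\cap\overline{\mathcal W}$ respectively, with the convention $d_H(\emptyset,\emptyset)=0$.

2. Suppose the solution with datum $\theta\mathbf 1_{B_\rho}$ invades. Then the proofs of (5) and (7) apply to any datum with $\theta\mathbf 1_U\le u_0\le\mathbf 1_{U+B_D}$ for some $D>0$. So (b)–(e) hold for such data as well.
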